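\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\parskip=\medskipamount

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cS}{{\mathcal S}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title[Zeros of constant terms]
{The zeros of the constant term of maximal parabolic Eisenstein series
on $\GL(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the constant term, along the Borel subgroup, of the Eisenstein series
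attached to any maximal parabolic subgroup of $\GL(n)$ over any number field.
We evaluate it at a point where all simple roots have absolute value $a^2$, and
prove that for $a\ge1$ all its non-real zeros are simple and lie on the
critical line. This fails for every $a<1$. We also describe the real zeros and
their dependence on $a$. For $n=2$ one recovers theorems of Hejhal, Lagarias
and Suzuki, Ki, and M\"uller. The result extends to series induced from
unramified cuspidal or residual representations, and to Siegel Eisenstein
series.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $K$ be a number field with discriminant $d_K$, signature $(r_1,r_2)$ and
ring of adeles $\A$. Its completed zeta function is
\[\Lambda(s)=|d_K|^{s/2}\bigl(\pi^{-s/2}\Gamma(s/2)\bigr)^{r_1}
\bigl((2\pi)^{-s}\Gamma(s)\bigr)^{r_2}\zeta_K(s).\]
The completed Eisenstein series of $\GL(2)$ over $K$ has the constant term
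\[\varphi_K(a,s)=a^s\Lambda(s)+a^{2-s}\Lambda(s-1),\qquad a>0.\]
Put $\xi(s)=s(s-1)\Lambda(s)$ and $a_K^\ast=\exp(1+\xi'(0)/\xi(0))$. For $K=\Q$
the following theorem combines work of Hejhal \cite{He}, Lagarias and Suzuki
\cite{LS}, and Ki \cite{Ki}. For the other fields it is the main result of
M\"uller \cite{Mu}, who derived it from the spectral theory of the cut-off
Laplacian.

\begin{theo}\label{th0.1}
Let $K$ be $\Q$ or an imaginary quadratic field of class number one, and let
$a\ge1$. The non-real zeros of $\varphi_K(a,s)$ are simple and have real
part $1$.
\begin{enumerate}
\item[1)] If $a\le a_K^\ast$, no zero lies off the line $\Re(s)=1$.
\item[2)] If $a>a_K^\ast$, one pair of simple real zeros lies off this line.
The larger of them is nondecreasing in $a$ and tends to $2$.
\end{enumerate}
\end{theo}

M\"uller remarked that his method covers all fields of class number one, and
suggested an extension to cuspidal Eisenstein series of rank one on
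$\operatorname{PSL}(n,\Z)$. Such a series on $\GL(4)$ has been considered by Ali
\cite{Al}. In all these cases the constant term has two summands. Functions of
this shape were treated in general by Vel\'asquez Casta\~n\'on \cite{VC}, whose
theorem gives the assertion about non-real zeros for every $K$. In higher
rank, Hundley \cite{Hu} found real zeros of Eisenstein series near their poles.
Ki, Komori and Suzuki \cite{KKS} proved, under a hypothesis on volumes, that all
but finitely many zeros of Weng's zeta functions over $\Q$ are on the critical
line. These functions come from truncated integrals of Eisenstein series.

Our aim is to prove Theorem \ref{th0.1} for all maximal parabolic subgroups of
$\GL(n)$. Let $1\le k\le l$ and $n=k+l$. Let $\mathbf P$ be the standard
parabolic subgroup of type $(k,l)$, and extend its modulus character
$\delta_{\mathbf P}$ to $\GL(n,\A)$ by the Iwasawa decomposition. Put
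\[E^\ast(g,s)=\prod_{i=0}^{k-1}\Lambda(s-i)
\sum_{\gamma\in\mathbf P(K)\backslash\GL(n,K)}
\delta_{\mathbf P}(\gamma g)^{s/n},\qquad\Re(s)>n.\]
Let $\varphi_{k,l}(a,s)$ be the constant term of $E^\ast$ along the Borel
subgroup, evaluated at $\diag(t_1,\dots,t_n)$, where $|t_p|=a^{n+1-2p}$. It has
$\binom nk$ summands:
\begin{equation}\label{0.1}
\varphi_{k,l}(a,s)=a^{kls}\prod_{i=0}^{k-1}\Lambda(s-i)
\sum_\mu\prod_{(i,j)\in\mu}a^{-2(s-i-j+1)}
\frac{\Lambda(s-i-j+1)}{\Lambda(s-i-j+2)}.
\end{equation}
Here $\mu$ runs over the partitions $l\ge\mu_1\ge\dots\ge\mu_k\ge0$, and
$(i,j)\in\mu$ means $1\le j\le\mu_i$. Thus $\varphi_{1,1}=\varphi_K$, and in the
case of the Epstein zeta function we have
\[\varphi_{1,l}(a,s)=\sum_{j=0}^{l}a^{(l-2j)s+j(j+1)}\Lambda(s-j).\]
We shall see that
\[\psi_{k,l}(a,s):=\varphi_{k,l}(a,s)\prod_{i=0}^{k-1}(s-i)(s-n+i)\]
is entire and invariant under $s\mapsto n-s$. Our main result is as follows.

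\begin{theo}\label{th0.2}
Let $K$ be any number field and let $1\le k\le l$. For every $a\ge1$, all
non-real zeros of $\psi_{k,l}(a,s)$ are simple and lie on the line
$\Re(s)=n/2$. Moreover:
\begin{enumerate}
\item[1)] For $a\ge1$ the zeros off this line form $r(a)\le k$ pairs of simple
real zeros $\rho_j(a)$, $n-\rho_j(a)$, where $n/2<\rho_j(a)<n$ and
$\rho_j(a)>\rho_{j+1}(a)+1$. The point $n/2$ is at most a double zero.
\item[2)] The number $r(a)$ is nondecreasing, and equals $k$ for large $a$.
Each $\rho_j(a)$ is strictly increasing, and
$\lim_{a\to\infty}\rho_j(a)=n-j+1$.
\item[3)] For $0<a<1$ there are infinitely many non-real zeros off the line.
\end{enumerate}
\end{theo}

No hypothesis on the zeros of $\zeta_K(s)$ is needed. By 3), the range of $a$ is
optimal. The ray on which we evaluate the constant term cannot be replaced by
the whole positive chamber: Proposition \ref{p3.1} gives a counterexample on
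$\GL(4)$ over $\Q$.

Next let $\sigma,\sigma'$ be cuspidal automorphic representations of
$\GL(m,\A)$ which are spherical at all places and have central characters
trivial on $\R^+$. If we replace $\Lambda(s)$ by the completed Rankin--Selberg
function $\Lambda(s,\sigma\times\tilde\sigma')$, then (\ref{0.1}) becomes the
cuspidal constant term of the Eisenstein series on $\GL(mn)$ induced from the
Speh representations $J(\sigma,k)$ and $J(\sigma',l)$. The case $k=l=1$ is the
one suggested in \cite{Mu}.

\begin{theo}\label{th0.3}
Define $\varphi_{k,l}(a,s)$ by (\ref{0.1}) with
$\Lambda(s)=\Lambda(s,\sigma\times\tilde\sigma')$.
\begin{enumerate}
\item[1)] If $\sigma\cong\sigma'$, all assertions of Theorem \ref{th0.2} hold.
\item[2)] If $\sigma\not\cong\sigma'$, then $\varphi_{k,l}(a,s)$ is entire. For
$a\ge1$ all its zeros are simple and lie on $\Re(s)=n/2$. For $a<1$ infinitely
many lie off this line.
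\end{enumerate}
\end{theo}

Finally, let $K=\Q$ and consider the Siegel Eisenstein series
$\sum_\gamma\det\Im(\gamma Z)^{s/2}$ of $\Sp(2g,\Z)$, multiplied by
$\Lambda(s)\prod_{1\le j\le g/2}\Lambda(2s-2j)$. Let $\varphi_g(a,s)$ be its
constant term along the Borel subgroup at $Z=i\diag(a^{4g-2},\dots,a^6,a^2)$.

\begin{theo}\label{th0.4}
For $g\ge1$ and $a\ge1$, all non-real zeros of $\varphi_g(a,s)$ are simple and
lie on the line $\Re(s)=(g+1)/2$.
\end{theo}

The proofs proceed by induction on the rank. The sum in (\ref{0.1}) is a
deformation of the Gaussian binomial coefficient and obeys two Pascal rules.
Together they show that $\varphi_{k,l}$ \emph{divides} a function of the form
$F(s)-F(n-s)$, where $F$ is built from constant terms of lower rank. To this
function we apply an argument of Hermite--Biehler type, in the tradition of
P\'olya \cite{Po} and de Bruijn \cite{dB}; see also \cite{LS,VC}. The poles of
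$\Lambda(s)$ allow finitely many exceptional zeros, and the main work is to show
that these are real. For $a\ge1$ the numbers $\rho(n-\rho)$, where $\rho$ is a
zero, turn out to be positive and nonincreasing in $a$, like the eigenvalues of
the cut-off Laplacian. We do not, however, construct a corresponding operator
for $n\ge3$.

\section{A counting lemma}

Fix $n\ge1$ and write $F^\ast(s)=\overline{F(n-\bar s)}$. Let $\cS_n$ be the set
of entire functions $F$ which have no zeros in $\Re(s)\ge n/2$ and satisfy
$|F^\ast|\le|F|$ there. It is closed under multiplication, and it contains
$s-\rho$ if $\Re(\rho)<n/2$.

We say that an entire function $H$ has \emph{center} $c\in\R$ if
$H(s)=\overline{H(2c-\bar s)}$ and $e^{-\eta(s-c)^2}H(s)$ has order less than
$2$ for some $\eta\ge0$.

\begin{lem}\label{l1.1}
Let $H$ have center $c<n/2$ and finitely many zeros in $\Re(s)\ge n/2$. Let $R$
be the monic polynomial with these zeros. Then $H/R\in\cS_n$.
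\end{lem}
\begin{proof}
By Hadamard's theorem,
\[H(c+it)=Ct^\nu e^{-\eta t^2+bt}\prod_j(1-t/t_j)e^{t/t_j},\]
where $b$ is real and the $t_j$ are symmetric under conjugation. Truncate the
product symmetrically, and replace the resulting factor $e^{-\eta t^2+b't}$,
$b'\in\R$, by $(1-\eta t^2/M)^M(1+b't/M)^M$ with $M$ large. The new zeros lie on
$\Re(s)=c$. Hence $H/R$ is a locally uniform limit of polynomials in $\cS_n$,
and the inequality passes to the limit.
\end{proof}

The next lemma is a variant of the main estimate of \cite{VC}. We prove it in
the form that we need.

\begin{lem}\label{l1.2}
Let $F=RF_0$, where $F_0\in\cS_n$ and $R$ is a real polynomial with $\kappa$
zeros in $(n/2,\infty)$, a zero of order $\kappa_0\ge0$ at $n/2$, and no others.
Put $S=F^\ast/F$ and assume that $f=F-F^\ast\not\equiv0$. Let $N$ be the number
of zeros of $f$ in $\Re(s)>n/2$, with multiplicities, and let $\nu$ be its order
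at $n/2$. Let $N'$ be the number of zeros $s_0\ne n/2$ of $f$ on $\Re(s)=n/2$
which do not satisfy $S'(s_0)<0$. Then
\[N+N'\le\kappa,\qquad N+\lfloor\nu/2\rfloor\le\kappa+\kappa_0.\]
\end{lem}
\begin{proof}
On the line $\Re(s)=n/2$ the function $S$ is holomorphic and $|S|=1$. To the
right of it, $\limsup_{|s|\to\infty}|S|\le1$. Put $R_1=R/(s-n/2)^{\kappa_0}$ and
$g_\lambda=R_1(\lambda-S)$. This function is holomorphic in $\Re(s)\ge n/2$. For
$\lambda>1$ it has exactly $\kappa$ zeros in $\Re(s)>n/2$, by Rouch\'e's theorem
on large half-discs.

Let $\lambda$ decrease to $1$. In the open half-plane $g_1$ and $f$ have the same
zeros, and each of them attracts as many zeros of $g_\lambda$ as its
multiplicity. Now let $s_0$ be a zero of $1-S$ of order $h$ on the line. There is
a local coordinate $z$ at $s_0$, real on the line, in which $\log S=\pm iz^h$. So
at least $\lfloor h/2\rfloor$ of the nearby solutions of $S=\lambda$ lie to the
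right of the line. If $h=1$, then $S'(s_0)$ is real, and the nearby solution
lies to the right when $S'(s_0)>0$. Therefore
$N+N'+\lfloor(\nu-\kappa_0)/2\rfloor\le\kappa$, which implies both inequalities.
\end{proof}

\section{Sums over partitions}

Let $L$ be a meromorphic function with $L(s)=\overline{L(1-\bar s)}$. For
$k,l\ge0$ put
\begin{equation}\label{2.1}
\begin{split}
\Phi_{k,l}(s)&=\sum_{l\ge\mu_1\ge\dots\ge\mu_k\ge0}\
\prod_{i=1}^kL(s-i+1-\mu_i)\\
&=\prod_{i=0}^{k-1}L(s-i)\sum_\mu\prod_{(i,j)\in\mu}
\frac{L(s-i-j+1)}{L(s-i-j+2)}.
\end{split}
\end{equation}
In particular $\Phi_{0,l}=1$. Throughout, $n=k+l$, and the involution $\ast$
refers to this $n$.

\begin{lem}\label{l2.1}
We have $\Phi_{k,l}^\ast=\Phi_{k,l}$. For $k,l\ge1$,
\begin{equation}\label{2.2}
\begin{split}
\Phi_{k,l}(s)&=L(s-k+1)\Phi_{k-1,l}(s)+\Phi_{k,l-1}(s-1)\\
&=\Phi_{k,l-1}(s)+L(s-l)\Phi_{k-1,l}(s-1),
\end{split}
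\end{equation}
and $\Phi_{k,k-1}(s)=L(s-k+1)\Phi_{k-1,k}(s)$.
\end{lem}
\begin{proof}
For the symmetry replace $\mu_i$ by $l-\mu_{k+1-i}$. For (\ref{2.2}) separate
the terms with $\mu_k=0$, respectively those with $\mu_1=l$. The last identity
follows by transposing $\mu$ in the second line of (\ref{2.1}).
\end{proof}

The mechanism of the proof is easiest to see when $L$ has no poles.

\begin{prop}\label{p2.2}
Let $L$ be entire with center $1/2$ and with all zeros in $0<\Re(s)<1$. Assume
that $L(x-1)/L(x)\to0$ as $x\to+\infty$. Then for $1\le k\le l$ all zeros of
$\Phi_{k,l}$ are simple and lie on $\Re(s)=n/2$.
\end{prop}
\begin{proof}
Note that $\Phi_{k,l}$ has center $n/2$. Put $A=L(s-k+1)\Phi_{k-1,l}$ and
$B=\Phi_{k,l-1}$, so that $A=B$ if $k=l$. By induction on $n$ and Lemma
\ref{l1.1}, $A$ and $B$ belong to $\cS_n$. By (\ref{2.2}) we have
$\Phi_{k,l}=A+B^\ast=B+A^\ast$, and hence
\[\Phi_{k,l}\cdot(B-B^\ast)=(A+B^\ast)B-(B+A^\ast)B^\ast=AB-A^\ast B^\ast.\]
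As $s\to+\infty$ the term $\mu=0$ dominates in (\ref{2.1}), and $B^\ast/B\to0$.
So the left side does not vanish identically. Now apply Lemma \ref{l1.2} to
$F=AB$, with $\kappa=\kappa_0=0$.
\end{proof}

We turn to the case with poles. Call an entire function $X$ \emph{admissible} if
it is real on $\R$, has center $1/2$, has all its zeros in $0<\Re(s)<1$, and
\[L(s):=\frac{X(s)}{s(s-1)}\]
tends to $+\infty$ as $s\to+\infty$. Then $X>0$ on $\R\setminus(0,1)$, but $X$
may change sign in $(0,1)$. Fix an admissible $X$ and put
\[P_{k,l}(s)=\Phi_{k,l}(s)\prod_{i=0}^{k-1}(s-i)(s-n+i).\]
For $1\le k\le l$ we abbreviate $P=P_{k,l}$, $U=P_{k-1,l}$, $V=P_{k,l-1}$, and
we now define
\begin{align*}
A&=(s-n)X(s-k+1)U(s),& B&=(s-n)V(s),\\
\intertext{so that}
A^\ast&=-sX(s-l)U(s-1),& B^\ast&=-sV(s-1).
\end{align*}
Again $A=B$ if $k=l$. The relations (\ref{2.2}) become
\begin{align}
(s-k)P&=A-B^\ast,\label{2.3}\\
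(s-l)P&=B-A^\ast.\label{2.4}
\end{align}
By induction $P$ is entire: use both relations if $k<l$, and $A(k)=A^\ast(k)$ if
$k=l$. It has center $n/2$, and (\ref{2.3}) shows inductively that $P>0$ on
$[n,\infty)$.

\begin{lem}\label{l2.3}
If $k\le l$ and $x\ge n/2$ is a real zero of $P_{k,l}$, then $X(x+j)>0$ for all
$j\in\Z$.
\end{lem}
\begin{proof}
We may assume $x\notin\Z$, so that $\Phi_{k,l}(x)=0$. If $X$ were $\le0$ at the
fractional part of $x$, then $L(x+j)\ge0$ for all $j\in\Z$. All terms in the
first line of (\ref{2.1}) would then be nonnegative. The term $\mu=0$ is
positive because $x>k$, and this is a contradiction.
\end{proof}

Call a real entire function $H$ with center $n/2$ \emph{regular} if it is
positive on $[n,\infty)$, its non-real zeros lie on $\Re(s)=n/2$, and all its
zeros are simple, except possibly for a double zero at $n/2$. Its \emph{upper
zeros} are its distinct zeros $x_1>\dots>x_r$ in $[n/2,n)$. Let $Y$ be regular
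with center $(n-1)/2$ and upper zeros $y_1>\dots>y_p$. We write $Y\prec H$ if
\[p\le r\le p+1,\qquad x_j>y_j+1\quad(1\le j\le p),\qquad
x_{j+1}<y_j\quad(1\le j<r).\]
This implies $x_j>x_{j+1}+1$. Since $Y(n-1-x)=Y(x)$, counting sign changes gives
\begin{equation}\label{2.5}
\sgn Y(x-1)=(-1)^j\quad\text{if}\quad n-y_j<x<y_j+1\ \text{ and }\
x>y_{j+1}+1,
\end{equation}
where the last condition is omitted for $j=p$.

\begin{theo}\label{th2.4}
Let $X$ be admissible and $1\le k\le l$.
\begin{enumerate}
\item[1)] $P_{k,l}$ is regular and $P_{k-1,l}\prec P_{k,l}$. If $k<l$, then also
$P_{k,l-1}\prec P_{k,l}$. In particular $P_{k,l}$ has at most $k$ upper zeros,
and their distances exceed $1$.
\item[2)] Put $F=A$ if $k=l$ and $F=AB$ if $k<l$, and let $S=F^\ast/F$. At every
zero $\rho\ne n/2$ of $P_{k,l}$ we have $F(\rho)\ne0$, $S(\rho)=1$ and
$(\rho-n/2)^2S'(\rho)>0$.
\end{enumerate}
\end{theo}
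\begin{proof}
We use induction on $n$, starting from $P_{0,l}=1$. Thus $U$ is regular, and its
upper zeros $u_1>\dots>u_p$ are less than $n-1$ and have distances greater than
$1$. The factor $X(s-k+1)$ belongs to $\cS_n$ and is positive on $[n/2,\infty)$.
By Lemma \ref{l1.1}, the functions to which we apply Lemma \ref{l1.2} below
have the required form.

\noindent
{\bf The case $k=l$.}
Here $(s-n/2)P=A-A^\ast$. Put $u_0=n$, and let $1\le j\le p$. At $u_j+1$ we have
$A^\ast=0$, so $P$ has the sign $(-1)^j$ there. It has the same sign at $u_j$,
provided that $u_j\ge n/2$. For $u_j>n/2$ this follows from $A(u_j)=0$, Lemma
\ref{l2.3} and (\ref{2.5}). For $u_j=n/2$ it follows from $P(n/2)=2A'(n/2)$.
Hence $P$ has zeros $x_j\in I_j:=(u_j+1,u_{j-1})$ for $1\le j\le p$.

Apply Lemma \ref{l1.2} to $F=A$. We have $\kappa+\kappa_0\le p+1$, with equality
only if $u_p\ge n/2$. As non-real zeros come in conjugate pairs, they all lie
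on the line and satisfy $S'<0$, so they are simple. Also, $P$ has at most one
further zero in $[n/2,n)$, where $n/2$ is counted with half its multiplicity.
The parity of the number of zeros between two points of known sign is fixed. So
the $x_j$ are simple, and a further zero $x_{p+1}$ can only lie in $[n/2,u_p)$.
This proves 1).

Put $I_{p+1}=(n/2,u_p)$. If $x_j>n/2$, it is the only zero of $1-S$ in $I_j$. On
$I_j$ the function $A$ has the sign $(-1)^j$, which is also the sign of $A^\ast$
at the right end point. So $S\to+\infty$ there, and $S'(x_j)>0$. This proves 2).

\noindent
{\bf The case $k<l$.}
Now $V$ is regular too. Let $v_1>\dots>v_q$ be its upper zeros, and let $q'$ be
the number of those which exceed $n/2$. We have $P_{k-1,l-1}\prec U$ and
$P_{k-1,l-1}\prec V$. Therefore $|p-q|\le1$ and
\begin{equation}\label{2.6}
u_{j+1}+1<\min(u_j,v_j)\quad(j<p),\qquad
v_{j+1}+1<\min(u_j,v_j)\quad(j<q).
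\end{equation}
Eliminating $P$ from (\ref{2.3}) and (\ref{2.4}), we obtain two expressions for
an auxiliary function
\begin{equation}\label{2.7}
D:=(s-l)A+(s-k)A^\ast=(s-k)B+(s-l)B^\ast.
\end{equation}
The same relations give the factorization
\begin{equation}\label{2.8}
PD=(A-B^\ast)B+(B-A^\ast)B^\ast=AB-A^\ast B^\ast.
\end{equation}

\noindent
{\it Step 1: The real zeros of $D$.}
For $s>n$, $D(s)$ is a positive multiple of $\Phi_{k,l-1}(s)-\Phi_{k,l-1}(s-1)$.
Since $\Phi_{k,l-1}(s)\to+\infty$, there is $t_{-1}>n$ with $D(t_{-1})>0$. At
$t_0=n$ we have $D=lA^\ast<0$. For $1\le j\le p$ we use the first expression in
(\ref{2.7}) to find $t_j\in[u_j,u_j+1]$ with $t_j>n/2$ and
$\sgn D(t_j)=(-1)^{j+1}$.
\begin{itemize}
\item If $u_j+1<l$, take $t_j=u_j+1$. There $D=(s-l)A$.
\item If $u_j+1>l$, take $t_j=\max(u_j,l)$. There $D=(s-k)A^\ast$. Lemma
\ref{l2.3} gives $X(t_j-l)>0$, and (\ref{2.5}) applies since
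$t_j+u_j>2l-1\ge n$.
\item If $u_j+1=l$, take $t_j$ slightly less than $l$. The term $(s-l)A$ has the
required sign and a simple zero at $l$. The other term has the required sign by
(\ref{2.5}), unless $u_j=(n-1)/2$, and then it has a double zero at $l$.
\end{itemize}
So $D$ has at least $p+1$ zeros in $(n/2,\infty)$. On the other hand
$D=G-G^\ast$ with $G=(s-k)B$. By Lemma \ref{l1.2} it has at most $q'+1$ zeros
there. Hence
\begin{equation}\label{2.9}
p\le q'\le q\le p+1.
\end{equation}
We claim that for $1\le j\le p$,
\begin{equation}\label{2.10}
v_j<u_j\quad\text{implies}\quad v_j>l.
\end{equation}
Let $v_j<u_j$. Suppose that $v_j<l$. By the second expression in (\ref{2.7}) and
by (\ref{2.5}), $\sgn D(v_i)=(-1)^i$ for $j\le i\le q'$. So the signs of $D$
alternate at the points
\[t_{-1}>t_0>\dots>t_j>v_j>\dots>v_{q'}.\]
This gives $q'+2$ zeros, which is too many. Suppose that $v_j=l$. Then
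(\ref{2.4}) gives $U(l-1)=0$. As $l-1\ge(n-1)/2$, we get $l-1=u_i$ for some
$i>j$, contrary to (\ref{2.6}). This proves (\ref{2.10}).

\noindent
{\it Step 2: Sign changes of $P$.}
Put $\alpha_0=n$, and
\[\alpha_j=\min(u_j,v_j),\qquad\beta_j=\max(u_j,v_j)+1\qquad(1\le j\le p).\]
If $q=p+1$, put $\beta_q=v_q+1$. By (\ref{2.6}),
$\alpha_0>\beta_1>\alpha_1>\beta_2>\cdots$.

At $\beta_j$ both $A$ and $B$ have the sign $(-1)^j$. If $\beta_j=v_j+1$, then
$B^\ast=0$ there, and we use (\ref{2.3}). Otherwise $A^\ast=0$ there and
$\beta_j>l$ by (\ref{2.10}), and we use (\ref{2.4}). In both cases
$\sgn P(\beta_j)=(-1)^j$.

Next let $j\ge1$ and $s=\alpha_j\ge n/2$. If $s=u_j$, then $(s-k)P(s)=sV(s-1)$,
and $v_j>n/2$ by (\ref{2.9}). Otherwise $s=v_j>l$ by (\ref{2.10}), and
$(s-l)P(s)=sX(s-l)U(s-1)$. In both cases (\ref{2.5}), (\ref{2.6}) and Lemma
\ref{l2.3} give $\sgn P(\alpha_j)=(-1)^j$. It follows that $P$ has zeros
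\[x_j\in I_j:=(\beta_j,\alpha_{j-1}),\qquad1\le j\le q.\]

\noindent
{\it Step 3: Counting.}
We have found $p+q+1$ zeros of (\ref{2.8}) in $(n/2,\infty)$. Apply Lemma
\ref{l1.2} to $F=AB$. Here $\kappa+\kappa_0\le p+q+2$, with equality only if all
$u_j$ and $v_j$ are $\ge n/2$. As before, all non-real zeros of $PD$ lie on the
line and satisfy $S'<0$. Moreover there is at most one further zero of $P$ in
$[n/2,\infty)$ or of $D$ in $(n/2,\infty)$, with the same convention at $n/2$.
By parity, $x_1,\dots,x_q$ are simple zeros of $P$, and a further zero $x_{q+1}$
of $P$ must lie below all the points $\alpha_j,\beta_j$.

Suppose that $x_{q+1}$ exists and $q=p+1$. Then $v_q\ge n/2$. On
$[n/2,\beta_q)$ the function $A$ has the sign $(-1)^q$, while $-B^\ast=sV(s-1)$
has this sign or vanishes. This contradicts (\ref{2.3}). So $x_{q+1}$ can exist
only if $q=p$, and then $x_{q+1}<\alpha_q$. Thus $P$ is regular, $U\prec P$ and
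$V\prec P$.

\noindent
{\it Step 4: The sign of $S'$ at the real zeros.}
If $x_{q+1}$ exists and exceeds $n/2$, put $I_{q+1}=(n/2,\alpha_q)$. On each
$I_j$ we have $AB>0$ and $1-S=PD/AB$. At the right end point $AB=0$, while
$A^\ast B^\ast>0$ by (\ref{2.5}) and Lemma \ref{l2.3} (for $j=1$ this is
obvious). So $S\to+\infty$ there. The interval $I_j$ contains none of the points
$t_i$. By Step 3 it therefore contains at most one zero of $D$, and none if
$j=q+1$. For $j\le q$ we have $S(\beta_j)=0$, so $PD$ has an odd number of zeros
in $I_j$, and again $D$ has none. Thus $x_j$ is the only zero of $1-S$ in $I_j$,
it is simple, and $S'(x_j)>0$.
\end{proof}

Regard $P_{k,l}$ as an entire function of $W=(s-n/2)^2$. By Theorem \ref{th2.4}
its zeros $W_1>W_2>\cdots$ are real, simple and less than $n^2/4$. The next
result takes the place of the mini-max argument in \cite{Mu}.

\begin{theo}\label{th2.5}
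Let $X_0$ be admissible of order less than $2$, and suppose that $X_0(x)$ grows
faster than every power of $x$ as $x\to+\infty$. Let
$X(s)=e^{\tau(s-1/2)^2}X_0(s)$ and $1\le k\le l$. Then each $W_j$ is a
continuous nondecreasing function of $\tau\ge0$.
\end{theo}
\begin{proof}
As a function of $W$, $e^{-k\tau W}P_{k,l}$ has order less than $1$. By
(\ref{2.1}) it grows faster than every power, so it has infinitely many zeros.
Their continuity follows from Hurwitz's theorem.

Put $\omega=(s-1/2)^2$. Let $X_M$ be real partial products, converging to $X_0$,
of the Hadamard product of $X_0$ in the variable $\omega$. For large $M$ and
$\tau>0$ the polynomials $X_M\cdot(1+\tau\omega/M)^M$ are admissible, and they
converge to $X$. By Hurwitz's theorem it suffices to prove monotonicity for such
a family of polynomials, which we again call $X$. Then $P_{k,l}$ has degree
$k\deg X$, and the $W_j$ are smooth in $\tau>0$. We show by induction on $n$ that
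$\dot W_j\ge0$.

Let $\rho=n/2+w$ be a zero of $P$ with $w\ne0$. Up to a factor independent of
$\tau$, $S$ is the product of $X(s-l)/X(s-k+1)$, $U(s-1)/U(s)$ and, if $k<l$,
$V(s-1)/V(s)$. Each of these quotients has the form
$Y((w-\delta)^2)/Y((w+\delta)^2)$, where $Y$ is a polynomial and $\delta>0$. A
moving root $y$ of $Y$ contributes
\[-\frac{4\delta w\,\dot y}{((w+\delta)^2-y)((w-\delta)^2-y)}\]
to $\partial_\tau\log S$. In the case of $X$ the only moving root is
$y=-M/\tau$, and $\dot y>0$. In the case of $U$ and $V$ the roots are real, and
$\dot y\ge0$ by induction.

The denominator is positive. This is clear if $w$ is imaginary or $y<0$. In the
remaining case we may assume $w>0$. Then it follows from Theorem \ref{th2.4}, 1),
by which $[\rho-1,\rho]$ contains no upper zero of $U$ or, for $k<l$, of $V$.
Hence $\partial_\tau S(\rho)=-cw$ with $c>0$. Differentiating $S(\rho)=1$ and
using Theorem \ref{th2.4}, 2), we get
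\[\frac{d}{d\tau}w^2=\frac{2cw^2}{S'(\rho)}>0.\]
So $\dot W_j>0$ wherever $W_j\ne0$, and therefore $\dot W_j\ge0$ everywhere.
\end{proof}

\section{The general linear group}

In this section we prove Theorems \ref{th0.2} and \ref{th0.3}. The first is the
special case of the second in which $m=1$ and $\sigma=\sigma'$ is trivial. So
let $\Lambda(s)=\Lambda(s,\sigma\times\tilde\sigma')$, including the archimedean
factors and the factor $|d_K|^{m^2s/2}$. We need the following facts
\cite{JS,Sh,GS}, \cite[Appendice]{MW1}.
\begin{itemize}
\item The Euler product converges absolutely for $\Re(s)>1$, all zeros lie in
$0<\Re(s)<1$, and $\Lambda(s)=\varepsilon\overline{\Lambda(1-\bar s)}$ with
$|\varepsilon|=1$.
\item If $\sigma\not\cong\sigma'$, then $\Lambda$ is entire of order $1$.
\item If $\sigma\cong\sigma'$, then $\varepsilon=1$, $\Lambda$ is real on $\R$ and
has simple poles at $0$ and $1$, and $s(s-1)\Lambda(s)$ is entire of order $1$.
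\end{itemize}
In the last case $\Lambda(x)>0$ for large $x$. Let $d=m^2[K:\Q]$. By Stirling's
formula there is $C>0$ such that, uniformly in $\Im(s)$,
\begin{equation}\label{3.1}
\Lambda(s-1)/\Lambda(s)\sim Cs^{-d/2}\qquad\text{as }\Re(s)\to\infty.
\end{equation}

We first recall how (\ref{0.1}) arises. Let $\phi,\phi'$ be the spherical cusp
forms in $\sigma,\sigma'$. The spherical vector of $J(\sigma,k)$ has a single
cuspidal component, namely $\phi^{\otimes k}$ with the exponents $p-(k+1)/2$,
$1\le p\le k$ \cite{MW1}. Induce from
\[J(\sigma,k)|\det|^{(s-n/2)l/n}\otimes J(\sigma',l)|\det|^{-(s-n/2)k/n}.\]
The resulting exponents satisfy $\lambda_p-\lambda_q=s-(q-p)$ for $p\le k<q$. The
constant term along the parabolic subgroup of type $(m,\dots,m)$ is a sum over
the shuffles of $\{1,\dots,k\}$ and $\{k+1,\dots,n\}$, cf.\ \cite[II.1.7]{MW2}.
The inversions of a shuffle are the pairs $(p,q)=(k+1-i,k+j)$ with $(i,j)$ in a
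partition $\mu$. By the Gindikin--Karpelevich formula \cite{La}, each inversion
contributes $\Lambda(\lambda_p-\lambda_q)/\Lambda(\lambda_p-\lambda_q+1)$.

Choose $h\in\GL(m,\A)$ with $|\det h|=1$ and $\phi(h)\phi'(h)\ne0$. We evaluate
at $\diag(z_1h,\dots,z_nh)$, where $z_p\in\R^+$ is central and
$|\det z_p|=a^{n+1-2p}$. Then each inversion contributes in addition
$a^{-2(\lambda_p-\lambda_q)}$. After multiplication by
$\prod_{i<k}\Lambda(s-i)$ we obtain (\ref{0.1}), up to a nonzero factor
independent of $s$. For $E^\ast$ this factor is $1$.

\noindent
{\bf Proof of Theorems \ref{th0.2} and \ref{th0.3}:}
Multiplying $\Lambda$ by a constant, we may assume $\varepsilon=1$. Put
$L(s)=a^{s(s-1)}\Lambda(s)$. Since $L(x)/L(x+1)=a^{-2x}\Lambda(x)/\Lambda(x+1)$,
comparison of (\ref{0.1}) and (\ref{2.1}) gives
\[\Phi_{k,l}(s)=a^{ks(s-n)+(k^3-k)/3}\varphi_{k,l}(a,s).\]
For every $a>0$, the holomorphy and the symmetry asserted in the introduction
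follow from Lemma \ref{l2.1}, (\ref{2.3}) and (\ref{2.4}).

Let $a\ge1$. If $\sigma\not\cong\sigma'$, we apply Proposition \ref{p2.2}. If
$\sigma\cong\sigma'$, then $X=s(s-1)L$ is admissible, and $P_{k,l}$ has the same
zeros as $\psi_{k,l}$. So Theorem \ref{th2.4} proves the assertion about
non-real zeros and part 1) of Theorem \ref{th0.2}. By Theorem \ref{th2.5} with
$\tau=\log a$, both $r(a)$ and the $\rho_j(a)$ are nondecreasing.

Let $a\to\infty$. The mean value of $i+j-1$ over a nonzero partition $\mu$ is at
most $n/2$. Hence the corresponding summand of (\ref{0.1}) tends to $0$, locally
uniformly for $\Re(s)>n/2$, $s\notin\Z$. By the maximum principle,
\[\frac{\psi_{k,l}(a,s)}{a^{kls}\prod_{i<k}\Lambda(s-i)}\longrightarrow
\prod_{i=0}^{k-1}(s-i)(s-n+i)\]
locally uniformly in $\Re(s)>n/2$. By Hurwitz's theorem, $r(a)=k$ for large $a$
and $\rho_j(a)\to n-j+1$. The simple zero $\rho_j(a)$ is analytic in $a$. It is
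not constant, because $\rho_j(a)<n-j+1$ by 1). So it is strictly increasing,
and 2) is proved.

Finally let $a<1$, with $\sigma,\sigma'$ arbitrary. Put $b=-2\log a>0$ and
\[s_\nu=b^{-1}\bigl(\tfrac d2\log\nu+2\pi i\nu\bigr),\qquad\nu=1,2,\dots.\]
By (\ref{3.1}), $L(s_\nu+z-1)/L(s_\nu+z)\to C'e^{bz}$ locally uniformly in
$z\in\C$, where $C'\ne0$. So at $s=s_\nu+z$ the sum in (\ref{0.1}) converges to a
polynomial in $e^{bz}$ of degree $kl$ with constant coefficient $1$. The limit
has a zero $z_0$. Hence $\varphi_{k,l}(a,s)$ has zeros $s_\nu+z_0+o(1)$, whose
real and imaginary parts tend to infinity.
\hfill$\Box$

By continuity, $r(a)$ can jump only where $\psi_{k,l}(a,n/2)=0$. For $n=2$ we
have $P_{1,1}(1)=2(X(1)-X'(1))$, which vanishes exactly for $a=a_K^\ast$. So
Theorem \ref{th0.1} holds for every number field, with the same critical value.

We conclude this section by showing that the ray cannot be enlarged to the
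positive chamber.

\begin{prop}\label{p3.1}
Let $K=\Q$ and $k=l=2$. There are real numbers $t_1>t_2>t_3>t_4>0$ such that the
constant term of $E^\ast$ at $\diag(t_1,\dots,t_4)$ has a non-real zero with
$\Re(s)>2$.
\end{prop}
\begin{proof}
Write $t_p/t_{p+1}=e^{\delta_p}$. The constant term is obtained from the sum in
(\ref{0.1}) by replacing $a^2$ with $\exp(\delta_{2-i+j})$ in the factor indexed
by $(i,j)$. Let $\delta_1\to\infty$ and $\delta_3\to0$. For non-real $s$ with
$\Re(s)>2$ the sum converges locally uniformly to
\[1+e^{-\delta_2(s-1)}h(s),\qquad h(s)=\theta(s)(1+\theta(s-1)),\quad
\theta(s)=\Lambda(s-1)/\Lambda(s).\]
By Hurwitz's theorem it suffices to find $\delta_2>0$ for which the limit has a
zero $x+5i$ with $2<x<3$.

We have $\xi(s)=\prod(1+c_\rho s(s-1))$, where $c_\rho=1/(\rho(1-\rho))$ and
$\rho$ runs over the zeros of $\xi$ with $\Im(\rho)>0$. It is classical that
$\Im(\rho)>14$ and that
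\[c:=\sum c_\rho=1+\tfrac12\gamma-\tfrac12\log4\pi=0.02309\dots,\]
where $\gamma$ is Euler's constant. So $|c_\rho|<1/196$, $|\arg c_\rho|<1/14$ and
$\sum|c_\rho|<0.024$. For $s=x+5i$ with $0\le x\le3$ we have $|s(s-1)|<32$ and
$|2s-1|<11.2$. Therefore
\[|\xi'(s)/\xi(s)-c(2s-1)|<11.2\cdot0.024\cdot32/164<0.06.\]
Hence, for $1\le x\le3$, $\log\theta(s)$ differs by less than $0.06$ from
\[\ell(s)=\log\frac{s}{s-2}-2c(s-1).\]
On this segment $-0.7<\Im\ell<-0.5$. The values of $\ell$ at $x=1,2,3$ are, to
three decimals, $-0.626i$, $0.028-0.611i$ and $0.042-0.574i$. The derivative of
$\log(1+e^z)$ has absolute value less than $1$ for $|\Im(z)|<\pi/2$. It follows
that $-\pi<\arg h(x+5i)<0$ for $2\le x\le3$, and that
\[|\log h(2+5i)-(0.67-0.92i)|<0.13,\qquad|\log h(3+5i)-(0.70-0.88i)|<0.13.\]
So $(x-1)(\pi+\arg h)-5\log|h|$ is negative at $x=2$ and positive at $x=3$. At a
zero $x$ of this function put $\delta_2=(\pi+\arg h)/5$. Then $\delta_2>0$ and
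$e^{\delta_2(s-1)}=-h(s)$.
\end{proof}

\section{The Siegel modular group}

In this section we prove Theorem \ref{th0.4}. Let $K=\Q$, $a\ge1$ and $n=g+1$.
Put $L(s)=a^{s(s-1)}\Lambda(s)$, $X=s(s-1)L$ and $c(x)=L(x)/L(x+1)$. Since
$\zeta(s)$ has no zeros in $(0,1)$, $X$ is positive on $\R$.

The roots in the unipotent radical of the Siegel parabolic subgroup are indexed
by the pairs $1\le i\le j\le g$. The inversion sets which occur in the constant
term are the lower ideals of this set, ordered componentwise. At the chosen
point all simple roots take the value $a^2$. So by the Gindikin--Karpelevich
formula, $(i,i)$ contributes the factor $c(s-i)$, and $(i,j)$ with $i<j$
contributes $c(2s-i-j)$. Let $\Sigma_g(s)$ be the sum of the resulting products
over all ideals. Separating the ideals which contain $(1,g)$, we get
\[\Sigma_g(s)=\Sigma_{g-1}(s)
+\frac{L(s-1)L(2s-g-1)}{L(s)L(2s-2)}\Sigma_{g-1}(s-1),\qquad\Sigma_0=1.\]
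The function $\Phi_g=\Sigma_g\,L(s)\prod_{1\le j\le g/2}L(2s-2j)$ differs from
$\varphi_g(a,s)$ by an entire factor without zeros. By induction it satisfies
$\Phi_g=T+T^\ast$, where $T=\Phi_{g-1}$ for odd $g$ and $T=L(2s-g)\Phi_{g-1}$ for
even $g$.

Put $P_g=\Phi_g\prod(s-j)$, where $j$ runs over the integers $0\le j\le n$ with
$j\ne n/2$. Then
\[(s-n/2)P_g=A-A^\ast,\qquad A=(s-n)Y(s)P_{g-1}(s),\]
where $Y=1$ for odd $g$ and $Y=X(2s-g)/4$ for even $g$. In both cases $Y$ is
positive on $\R$, and $Y\in\cS_n$ by Lemma \ref{l1.1}. By induction $P_g$ is
entire, has center $n/2$ and is positive on $[n,\infty)$.

By Theorem \ref{th2.4}, $P_1=P_{1,1}$ is regular and has at most one upper zero.
Let $g\ge2$, and suppose that $P_{g-1}$ is regular and that its upper zeros have
distances greater than $1$. We repeat the proof of the case $k=l$ of Theorem
\ref{th2.4}, with $U=P_{g-1}$ and with $Y(s)$ in place of $X(s-k+1)$. The
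positivity of $Y$ replaces Lemma \ref{l2.3}, and nothing else changes. Thus
$P_g$ is regular and $P_{g-1}\prec P_g$, so its upper zeros again have distances
greater than $1$. This completes the induction and proves Theorem \ref{th0.4}.
\hfill$\Box$

\end{document}
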